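\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Classification of M-polyfolds and Hamiltonian Floer theory without retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify M-polyfolds that are modeled on Hilbert splicings without boundary, up to products with a scale Hilbert space. After such a product each of them is an open subset of a scale Hilbert space, and two of them become scale diffeomorphic if and only if they are homotopy equivalent. In Hamiltonian Floer theory and Morse theory the local statement holds with no extra factor: The pregluing charts at broken and nodal trajectories are scale manifolds with corners, and near a once broken trajectory Floer's operator is scale Fredholm without a filling. For closed nodal curves the extra factor is necessary.
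\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polyfold theory, due to H.~Hofer, K.~Wysocki and E.~Zehnder \cite{hwzbook}, presents a compactified moduli space of pseudoholomorphic curves as the zero set of a single Fredholm section. For this it changes both the calculus and the spaces of classical analysis. Reparametrization is not differentiable on Sobolev spaces, so smoothness is replaced by scale smoothness. Pregluing, which parametrizes the maps near a broken or nodal curve, has infinite dimensional fibers, so open subsets of Banach spaces are replaced by images of scale smooth retractions.

The second step has no classical counterpart. The image of a smooth retraction of a Banach space is a submanifold \cite{cartan}, whereas the image of a scale smooth retraction can have locally varying dimension \cite{hwzretract}. The spaces with these local models, called M-polyfolds, are therefore regarded as a new kind of smooth space; see the survey \cite{ffgw}. One cost is that a section must be extended from the retract to an open set, by a {\it filling}, before its Fredholm property can be formulated. Wehrheim \cite{W} gave a practical Fredholm criterion for maps on open sets and verified it for a filling of Floer's operator. In \cite[\S5.3]{W} she also records the accepted view that the space of maps near a broken trajectory is not locally homeomorphic to a Banach space.

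This paper determines how far M-polyfolds are from manifolds. We use their original definition \cite{hwz1}, in which the retractions are {\it splicings}, that is, families of linear projections. The retractions in \cite{W} and in Gromov--Witten theory \cite{hwzgw} are of this type. We say that a statement holds {\it stably} if it holds after taking the product with a suitable scale Banach space. The results are the following.
\begin{itemize}
\item Every M-polyfold is stably a scale manifold with corners, and every strong bundle is stably trivial (Corollary~\ref{cor:manifold}, Theorem~\ref{thm:bundle}).
\item Every Hilbert M-polyfold without boundary is stably an open subset of a scale Hilbert space. Two of them are stably scale diffeomorphic if and only if they are homotopy equivalent (Theorem~\ref{thm:main}).
\item The local models of Hamiltonian Floer theory need no stabilization. They are scale diffeomorphic to open subsets of $[0,\infty)^c\times\bS$ for one explicit sequence space $\bS$. In these coordinates the unfilled Floer operator of \cite{W} satisfies Wehrheim's criterion (Theorems~\ref{thm:free} and~\ref{thm:floer}).
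\item At closed nodal curves in Gromov--Witten theory the stabilization cannot be omitted (Proposition~\ref{prop:gw}).
\end{itemize}

We collect tools in \S\ref{s:calc}. Among them are scale smooth partitions of unity for arbitrary scale Banach spaces; the need for these is the usual reason for restricting polyfold theory to Hilbert spaces. \S\ref{s:lin} treats the linear theory. It rests on a weighted form of the Eilenberg swindle, in the spirit of Pe\l czy\'nski's decomposition method \cite{pel} and the stabilization theorems of Dixmier--Douady \cite{dd} and Kasparov \cite{kas}.

The main part, \S\ref{s:nonlin}, proves the classification. Its classical models are the theorems of Burghelea--Kuiper, Moulis and Eells--Elworthy \cite{bk,moulis,ee} for smooth Hilbert manifolds, and those of Henderson \cite{hen} and Toru\'nczyk \cite{tor} in the topological category. Results such as \cite{dd,tor} can be applied to one level of an M-polyfold, but the resulting homeomorphisms need not respect the other levels or any derivatives. The smooth proofs use the inverse function theorem, which is false in scale calculus \cite{fzw}. We instead show that Wong's topological trick of pushing a homeomorphism to infinity \cite{wong} can be made scale smooth, and then use microbundle arguments in the manner of Milnor \cite{milnor} and Henderson. A convexity argument finally converts a classical diffeomorphism on the lowest level into a stable scale diffeomorphism.

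\S\ref{s:Ham} treats Floer theory and is independent of \S\ref{s:nonlin}. It covers Morse theory as well, by dropping the circle variable. We do not settle whether retractions other than splicings are stably trivial, and the global classification does not cover corners or isotropy.

\section{Some tools from scale calculus}\label{s:calc}

We use the notions of \cite[\S2]{W}. An sc-Banach space $E$ has levels $(E_m,\|\cdot\|_m)$ for $m\in\N_0$, with compact inclusions and dense intersection $E_\infty$. In particular all levels are separable. It is sc-Hilbert if all levels are Hilbert spaces. An sc-operator is a linear map that is bounded on each level. We write $E^1=(E_{m+1})_{m\in\N_0}$, and $U_m=U\cap E_m$ for subsets $U\subset E_0$. Topological notions refer to level $0$ unless a level is specified. The chain rule for sc$^\infty$ maps \cite{hwz1} is used throughout.

\begin{definition}[\cite{hwz1}]
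A {\bf splicing} consists of sc-Banach spaces $G,E$, an open subset $V\subset[0,\infty)^c\times G$, and an sc$^\infty$ map $V\times E\to E$, $(v,e)\mapsto\pi_ve$, such that each $\pi_v$ is a linear projection. Its {\bf core} is
$$K=\{(v,e)\in V\times E \mid \pi_ve=e\}.$$
A map on an open subset of $K$ is sc$^\infty$ if its composition with the retraction $(v,e)\mapsto(v,\pi_ve)$ is sc$^\infty$.

An {\bf M-polyfold} is a separable metrizable space with an sc$^\infty$-compatible atlas of homeomorphisms to open subsets of cores. It is {\bf Hilbert} if all $G,E$ are sc-Hilbert, it is {\bf without boundary} if always $c=0$, and it is an {\bf sc-manifold with corners} if it has a compatible atlas with $E=\{0\}$.
\end{definition}

We will verify scale smoothness by the following reformulation of its definition.

\begin{lemma}\label{lem:crit}
Let $U$ be open in a partial quadrant of $E$. An sc$^0$ map $f=\D^0f:U\to F$ is sc$^\infty$ if and only if for each $k\ge1$ there is a map $\D^kf$, multilinear in its last $k$ arguments, such that
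\begin{equation}\label{eq:Dk}
\D^kf:\;U_{m+k}\times(E_{m+k-1})^k\to F_m \quad\text{is continuous for all } m\in\N_0,
\end{equation}
and such that for all vectors in $E_\infty$ with $[x,x+h]\subset U$ we have
\begin{equation}\label{eq:ftc}
\bigl(\D^{k-1}f(x+h)-\D^{k-1}f(x)\bigr)(h_2,\dots,h_k)=\int_0^1\D^kf(x+th)(h,h_2,\dots,h_k)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is sc$^\infty$, then $\D^kf$ is the last component of the iterated tangent map $\mathrm T^kf$, evaluated where all entries other than the base point and the $k$ first order entries vanish.

Conversely, \eqref{eq:ftc} extends by density to all arguments allowed in \eqref{eq:Dk}. For $k=1$ it gives
$$\|f(x+h)-f(x)-\D f(x)h\|_0=o(\|h\|_1)\qquad\text{at each } x\in U_1,$$
since $\D f$ is continuous on $U_1\times E_0$ and the unit ball of $E_1$ is precompact in $E_0$. So $f$ is sc$^1$. The $k$-th derivative of $(x,h)\mapsto\D f(x)h$ in the directions $(x_i,h_i)$ is
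$$\textstyle \D^{k+1}f(x)(x_1,\dots,x_k,h)+\sum_i\D^kf(x)\bigl((x_j)_{j\ne i},h_i\bigr).$$
Hence $\mathrm Tf$ again satisfies \eqref{eq:Dk} and \eqref{eq:ftc}, and the claim follows by induction.
\end{proof}

Continuity at the zero vectors shows that every point of $U_{m+k}$ has a neighbourhood on that level where
\begin{equation}\label{eq:bound}
\textstyle\|\D^kf(x)(h_1,\dots,h_k)\|_m\le C\prod_i\|h_i\|_{m+k-1}.
\end{equation}
The lemma also shows that a classically smooth real function on an open subset of $E_0$ is sc$^\infty$.

\begin{lemma}\label{lem:partition}
Every open cover of an M-polyfold has a subordinate countable sc$^\infty$ partition of unity with locally finite supports.
\end{lemma}

\begin{proof}
We first find, on any sc-Banach space $E$, an sc$^\infty$ function $N$ with $|N(x)-\|x\|_0|\le1$. By separability, $\|x\|_0=\sup_j\ell_j(x)$ for a sequence of functionals of norm at most $1$. The finite maxima converge uniformly on the precompact sets $\{\|x\|_1\le n\}$. Smoothing them gives classically smooth functions $p_n:E_0\to\R$ that converge pointwise to $\|\cdot\|_0$ and satisfy $|p_n(x)-\|x\|_0|\le2^{-n-3}$ for $\|x\|_1\le n$. Choose smooth $\theta_n:\R\to\R$ with $\theta_n(t)=0$ for $|t|\le2^{-n-2}$ and $|\theta_n(t)-t|\le2^{-n}$ for all $t$. Put
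$$N\;=\;p_1+\sum_{n\ge1}\theta_n\circ(p_{n+1}-p_n)\;=\;\|\cdot\|_0+\sum_{n\ge1}(\theta_n-\id)\circ(p_{n+1}-p_n).$$
The second series converges uniformly, so $N$ is continuous on $E_0$ and within $1$ of the norm. On each ball of $E_1$ the first series is a finite sum of smooth functions on $E_0$. So $N$ is sc$^\infty$ by Lemma~\ref{lem:crit}.

Composing $N(R(\cdot-x_0))$, for large $R$ and $x_0\in E_\infty$, with a cutoff gives sc$^\infty$ functions with values in $[0,1]$ and arbitrarily small support that equal $1$ near a given point. On the M-polyfold choose countably many of these, $b_0,b_1,\ldots$, each with closed support in a chart and in a member of the cover, so that the interiors of the sets $\{b_i=1\}$ cover. Then $\chi_i=b_i\prod_{j<i}(1-b_j)$ is as required.
\end{proof}

Our stabilizing spaces are spaces of sequences. They must carry weights to keep the inclusions compact.

\begin{definition}\label{def:seq}
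Fix $q>1$. For an sc-Banach space $E$, let $\widehat E$ and $E^\sharp$ be the scales of sequences $e=(e_n)_{n\in\N_0}$ with the respective norms
$$\|e\|_m^2=\sum_nq^{2nm}\|e_n\|_m^2\qquad\text{and}\qquad\|e\|_m^2=\sum_n\sum_{l=0}^m4^{n(m-l)}\|e_n\|_l^2 .$$
We write $E\prec F$ if there is an sc-operator $E\to F$ that has an sc-operator as left inverse.
\end{definition}

Both $\widehat E$ and $E^\sharp$ are sc-Banach spaces. Indeed, finite sequences in $E_\infty$ are dense on each level, and the inclusion of level $m+1$ into level $m$ is the norm limit of its compact truncations. The same argument shows that for countably many spaces $E^{(i)}$ there is one $F$ with $E^{(i)}\prec F$ for all $i$: Rescale the norms of $E^{(i)}$ so that $\|\cdot\|_m\le2^{-i}\|\cdot\|_{m+1}$ and take the $\ell^2$-sum on each level. All three constructions preserve sc-Hilbert spaces.

\section{Stable triviality for families of linear projections}\label{s:lin}

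Throughout this section $X$ is an M-polyfold. A {\bf family of operators} is an sc$^\infty$ map $A:X\times E\to F$ that is linear in $E$.

\begin{lemma}\label{lem:diag}
If $A:X\times E\to F$ is a family of operators, then so is $\widehat A:X\times\widehat E\to\widehat F$, $\widehat A_x(e_n)_n=(A_xe_n)_n$.
\end{lemma}

\begin{proof}
After composing with a chart and its retraction we may take $X=U$ open in a partial quadrant of some $G$. Let $A^{(k)}(x;x_1,\dots,x_k)e$ denote the $k$-th derivative of $A$ at $(x,e)$ in the directions $(x_i,0)$. It is linear in $e$ and continuous as a map $U_{m+k}\times(G_{m+k-1})^k\times E_{m+k}\to F_m$. The full derivative in the directions $(x_i,h_i)$ is
\begin{equation}\label{eq:DA}
\textstyle A^{(k)}(x;x_1,\dots,x_k)e+\sum_iA^{(k-1)}\bigl(x;(x_j)_{j\neq i}\bigr)h_i .
\end{equation}
By continuity at $e=0$, the operator norms of $A^{(k)}(x;x_1,\dots,x_k):E_{m+k}\to F_m$ are locally bounded. Since $q^{nm}\le q^{n(m+k)}$, the same bounds hold for the diagonal operators $\widehat E_{m+k}\to\widehat F_m$. These depend continuously on the parameters when applied to a finite sequence, so they are jointly continuous. Thus the diagonal version of \eqref{eq:DA} satisfies \eqref{eq:Dk}. It satisfies \eqref{eq:ftc} coordinate by coordinate, so Lemma~\ref{lem:crit} applies.
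\end{proof}

\begin{theorem}\label{thm:swindle}
Let $\pi:X\times E\to E$ be a family of projections and $K=\{(x,e)\mid\pi_xe=e\}$. If $E\prec F$, then there is a fiberwise linear sc-diffeomorphism
$$K\times\widehat F\;\cong\;X\times\widehat F$$
over $X$. In particular $E\oplus\widehat F\cong\widehat F$.
\end{theorem}

\begin{proof}
If $i:E\to F$ has left inverse $p$, then replacing $\pi$ by $i\pi p$ reduces the claim to the case $E=F$. Define $\Psi_x:\im\pi_x\oplus\widehat F\to\widehat F$ by
$$\Psi_x\bigl(k,(e_n)_n\bigr)=\bigl(\,k+(1-\pi_x)e_0,\;\;\pi_xe_0+(1-\pi_x)e_1,\;\;\pi_xe_1+(1-\pi_x)e_2,\;\ldots\bigr).$$
Its inverse sends $(y_n)_n$ to $k=\pi_xy_0$ and $e_n=(1-\pi_x)y_n+\pi_xy_{n+1}$. Both maps are built from $\widehat\pi$, the left and right shifts, and the inclusion and projection of the zeroth coordinate. The shifts are sc-operators because consecutive weights on level $m$ have the fixed ratio $q^m$. So both maps are sc$^\infty$ by Lemma~\ref{lem:diag}.
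\end{proof}

\begin{corollary}\label{cor:manifold}
For every M-polyfold $X$ there is an sc-Banach space $A$ such that $X\times A$ is an sc-manifold with corners, modeled on open subsets of the spaces $[0,\infty)^c\times A$. If $X$ is Hilbert, then so is $A$.
\end{corollary}

\begin{proof}
Take a countable atlas, with cores $K_i\subset V_i\times E^{(i)}$ and $V_i\subset[0,\infty)^{c_i}\times G^{(i)}$. Choose $F$ with $G^{(i)},E^{(i)}\prec F$ for all $i$ and put $A=\widehat F$. Then $K_i\times A\cong V_i\times A$ and $G^{(i)}\oplus A\cong A$.
\end{proof}

The extra factor can be dropped whenever the core already contains it.

\begin{corollary}\label{cor:absorb}
Let $\pi$ be a splicing on $E$ with core $K\subset V\times E$, and suppose that $E\prec S$ with $\widehat S\cong S$. Suppose also that there are sc-operators $i:S\to E$ and $p:E\to S$ with $p\circ i=\id$ and $\pi_v\circ i=i$ for all $v$. Then there is a fiberwise linear sc-diffeomorphism $K\cong V\times S$.
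\end{corollary}

\begin{proof}
The operators $(1-ip)\pi_v$ are projections onto $\im\pi_v\cap\ker p$. If $K'$ is their core, then $(v,e)\mapsto((v,e-ipe),pe)$ identifies $K$ with $K'\times S\cong K'\times\widehat S$. By Theorem~\ref{thm:swindle} this is isomorphic to $V\times\widehat S\cong V\times S$.
\end{proof}

Recall from \cite{hwz1} that a {\bf strong bundle} $\mathcal E\to X$ is locally the image of a family of projections on some $F$ that restricts to a family of projections on $F^1$. Transition maps and isomorphisms are fiberwise linear and are likewise required to be sc$^\infty$ for both fiber scales.

\begin{theorem}\label{thm:bundle}
For every strong bundle $\mathcal E\to X$ there is an sc-Banach space $A$ and a strong bundle isomorphism $\mathcal E\times A\cong X\times A$. If the fibers are modeled on sc-Hilbert spaces, then $A$ is sc-Hilbert.
\end{theorem}

\begin{proof}
Cover $X$ by countably many open sets $U_i$ with strong bundle maps $J_i:\mathcal E|_{U_i}\to U_i\times F$ that have left inverses $P_i$, for one space $F$. Lemma~\ref{lem:partition} gives functions $\psi_i$ with locally finite supports in the $U_i$ and $\sum\psi_i^2=1$. Then $J=(\psi_iJ_i)_i:\mathcal E\to X\times\widehat F$ has the left inverse $P(f_i)_i=\sum\psi_iP_if_i$. So $\mathcal E$ is the image of the global family of projections $JP$, and Theorem~\ref{thm:swindle} applies.

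The isomorphism obtained there is strong. Indeed, for any $E$ the map $(e_n)\mapsto(q^ne_n)$ identifies $(\widehat E)^1$ with $\widehat{E^1}$ and commutes with diagonal operators. So Lemma~\ref{lem:diag} applies on the shifted scale as well.
\end{proof}

\section{Stable classification of M-polyfolds}\label{s:nonlin}

The charts from \S\ref{s:lin} are open sets, but their transition maps are merely scale smooth. We now replace them by a single chart. All sc-spaces in this section are sc-Hilbert.

\begin{theorem}\label{thm:main}
Let $X,X'$ be Hilbert M-polyfolds without boundary.
\begin{enumerate}
\item[(i)] There is an sc-Hilbert space $H$ such that $X\times H$ is sc-diffeomorphic to an open subset $U\subset H$.
\item[(ii)] $X$ and $X'$ are homotopy equivalent if and only if $X\times H$ and $X'\times H$ are sc-diffeomorphic for some sc-Hilbert space $H$.
\item[(iii)] Let $\sigma$ be an sc$^\infty$ section of a strong bundle $\mathcal E\to X$ with sc-Hilbert fiber models. Then $H$ in (i) can be chosen so that the section $(x,h)\mapsto(\sigma(x),h)$ over $X\times H$ is isomorphic to an sc$^\infty$ map $U\to H$.
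\end{enumerate}
\end{theorem}

The stabilization in (iii) changes neither the zero set nor the kernels and cokernels of the linearizations. The theorem applies, for example, to the stable maps with trivial isotropy in the Gromov--Witten polyfolds of \cite{hwzgw}, nodal maps included.

\subsection{Pushing a germ to infinity}

Fix a smooth function $\kappa:\R\to[0,1]$ with support in $(-1,1)$ and $\sum_{n\in\Z}\kappa(t-n)^2=1$. For $s>0$ and $n\in\N_0$ put $\nu_n(s)=\kappa(\max\{0,\frac1s-1\}-n)$. These functions are smooth, since they are constant near $s=1$. For an sc-Hilbert space $A$ define
$$\textstyle p_s:A^\sharp\to A,\quad p_sa=\sum_n\nu_n(s)a_n,\qquad\qquad i_s:A\to A^\sharp,\quad i_sb=(\nu_n(s)b)_n .$$
Then $p_si_s=\id$ and $\|p_sa\|_0\le\|a\|_0$. The following is the main analytic step.

\begin{lemma}\label{lem:wong}
Let $W$ be open in an sc-Hilbert space, and let $\gamma:W\times\{b\in A\mid\|b\|_0<\eps\}\to A$ be sc$^\infty$ with $\gamma(x,0)=0$ for all $x$. Then
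$$\Gamma(s,x,a)=\begin{cases}i_s\,\gamma(x,p_sa)&s>0,\\0&s\le0\end{cases}$$
is an sc$^\infty$ map $\R\times W\times\{a\in A^\sharp\mid\|a\|_0<\eps\}\to A^\sharp$.
\end{lemma}

\begin{proof}
This is clear where $s\ne0$. Fix $m,k\ge0$. Let $s\searrow0$, let $(x,a)$ converge in the domain on level $m+k$, and let $k$ directions $\zeta_i=(\sigma_i,\xi_i,\alpha_i)$ converge on level $m+k-1$. We claim that
\begin{equation}\label{eq:claim}
\|\D^k\Gamma(s,x,a)(\zeta_1,\dots,\zeta_k)\|_m\to0 .
\end{equation}
Then $\Gamma$ is sc$^0$ and its derivatives, extended by zero, satisfy \eqref{eq:Dk}. They satisfy \eqref{eq:ftc} by splitting a segment where it meets $s=0$. So the lemma follows from Lemma~\ref{lem:crit}.

To prove the claim, put $\lambda=2^{1/s}$ and $|b|_\mu=\sum_{l=0}^\mu\lambda^{\mu-l}\|b\|_l$ for $b\in A_\mu$. Then $|b|_\mu\le\lambda^{-1}|b|_{\mu+1}$. Near a given $s<1$ at most two of the $\nu_n$ are nonzero, and these have $\lambda/4\le2^n\le\lambda$. Hence
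\begin{equation}\label{eq:ip}
\|\partial_s^li_sb\|_\mu\le Cs^{-2l}|b|_\mu,\qquad\qquad s^{2l}|\partial_s^lp_s\alpha|_\mu\to0\quad\text{if $\alpha$ converges in $A^\sharp_\mu$}.
\end{equation}
The second statement holds because the expression is bounded by a constant times the norm of the tail $(\alpha_n)_{n\ge1/s-2}$. In particular $b:=p_sa$ satisfies $|b|_{m+k}\to0$.

The derivative in \eqref{eq:claim} is a sum, with bounded scalar coefficients, of terms
\begin{equation}\label{eq:term}
\partial_s^li_s\,z,\qquad z=\D^j\gamma(x,b)(\eta_1,\dots,\eta_j),\qquad 0\le j\le k,
\end{equation}
each containing at most $k$ derivatives in $s$. Every $\eta_r$ is either {\it horizontal}, of the form $(\xi_i,0)$, or {\it vertical}, of the form $(0,b')$ with $b'=\partial_s^{l'}p_s\alpha_i$ or $b'=\partial_s^{l'+1}p_sa$. For any $\mu$ with $\mu+j\le m+k$ we have two estimates.

(a) If all $\eta_r$ are horizontal, which includes the case $j=0$, then $|z|_\mu\to0$. Indeed, $z$ vanishes for $b=0$, so $\|z\|_\mu\to0$ by continuity. For $n<\mu$ we apply \eqref{eq:ftc} and \eqref{eq:bound} to $\D^{j+1}\gamma$ and obtain $\|z\|_n\le C\|b\|_{n+j}$. Thus $\lambda^{\mu-n}\|z\|_n\le C|b|_{\mu+j}\to0$.

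(b) If one of them, say $\eta_1=(0,b')$, is vertical, then \eqref{eq:bound} on the levels $0,\dots,\mu$ gives
$$\textstyle|z|_\mu\le C\,|b'|_{\mu+j-1}\prod_{r\ge2}\|\eta_r\|_{\mu+j-1}.$$

If $j<k$, we use (a), (b) and \eqref{eq:ip} with $\mu=m+1$. They bound $s^{-2l}|z|_{m+1}$ by $Cs^{-2k}$. So the term \eqref{eq:term} has norm at most $Cs^{-2k}\lambda^{-1}\to0$ on level $m$.

If $j=k$, then $l=0$, and the only vertical arguments are $b'=p_s\alpha_i$ and $b'=\partial_sp_sa$. Both satisfy $|b'|_{m+k-1}\to0$, the latter because $|\partial_sp_sa|_{m+k-1}\le\lambda^{-1}|\partial_sp_sa|_{m+k}\le C\lambda^{-1}s^{-2}$. So (a) and (b) with $\mu=m$ give $|z|_m\to0$. This proves \eqref{eq:claim}.
\end{proof}

\begin{remark}
The two sequence spaces serve different purposes. A nonlinear sc$^\infty$ map is locally Lipschitz on the levels below that of its argument, but only continuous on the top level. So (a) requires the top level to be unweighted, as it is in $A^\sharp$. The space $\widehat A$ suits only linear maps, but it is small enough to be absorbed by Sobolev spaces in \S\ref{s:Ham}.
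\end{remark}

Write $A^\sharp=A\oplus A'$ by splitting off the zeroth coordinate. For an sc$^\infty$ family of germs $g_x:(A,0)\to(A,0)$ we put
$$g_x^{[s]}(a)=a+i_s\bigl(g_x(p_sa)-p_sa\bigr)\quad\text{for }s>0,\qquad g_x^{[s]}=\id\quad\text{for }s\le0 .$$
By Lemma~\ref{lem:wong} these germs $(A^\sharp,0)\to(A^\sharp,0)$ are sc$^\infty$ in $(s,x,a)$. Since $p_s\circ g_x^{[s]}=g_x\circ p_s$ for $s>0$, they satisfy
\begin{equation}\label{eq:hom}
(g\circ h)^{[s]}=g^{[s]}\circ h^{[s]},\qquad g^{[1]}=g\times\id_{A'},\qquad g^{[0]}=\id .
\end{equation}

\subsection{The open embedding}

In the next two lemmas $Y$ is an sc-manifold modeled on open subsets of $A$. We fix charts $\phi_i:U_i\to A$ for $i\in\N_0$ and a partition of unity $\chi_i$ with locally finite supports $\supp\chi_i\subset U_i$. The first lemma trivializes the stable tangent microbundle.

\begin{lemma}\label{lem:micro}
For every $x_0\in Y$ there is an sc-diffeomorphism
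$$(x,y,a')\mapsto\bigl(x,\Phi_x(y,a')\bigr),\qquad\text{with }\Phi_x(x,0)=0,$$
from a neighbourhood of $(x_0,x_0,0)$ in $Y\times Y\times A'$ to a neighbourhood of $(x_0,0)$ in $Y\times A^\sharp$. Any two of these maps have the same germ at each point $(x,x,0)$ where both are defined.
\end{lemma}

\begin{proof}
For $x\in U_i$ put $\Phi_{i,x}(y,a')=(\phi_i(y)-\phi_i(x),a')$. For $x\in U_i\cap U_j$ put
$$g_{ij,x}(b)=\phi_i\bigl(\phi_j^{-1}(\phi_j(x)+b)\bigr)-\phi_i(x).$$
These germs satisfy $g_{ij,x}\circ g_{jl,x}=g_{il,x}$ and $g_{ij,x}^{[1]}\circ\Phi_{j,x}=\Phi_{i,x}$. Let $i_1<\dots<i_k$ be the indices with $x_0\in\supp\chi_i$. For $x$ near $x_0$, and outside all other supports, set $s_l=\chi_{i_1}(x)+\dots+\chi_{i_l}(x)$ and
$$\Phi_x=g_{i_1i_2,x}^{[s_1]}\circ g_{i_2i_3,x}^{[s_2]}\circ\dots\circ g_{i_{k-1}i_k,x}^{[s_{k-1}]}\circ\Phi_{i_k,x}.$$
This is sc$^\infty$ in all variables, and \eqref{eq:hom} provides an sc$^\infty$ inverse.

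If $\chi_{i_l}$ vanishes near $x$, then deleting the index $i_l$ does not change the germ at $(x,x,0)$. For $l=1$ this holds because $s_1=0$. For $l=k$ it holds because $s_{k-1}=1$. Otherwise $s_{l-1}=s_l$, and two adjacent factors combine by \eqref{eq:hom}. So the germ does not depend on $x_0$.
\end{proof}

The second lemma is the usual embedding of a manifold as a neighbourhood retract, with averaging in charts in place of a tubular neighbourhood.

\begin{lemma}\label{lem:retract}
There are an open subset $N$ of an sc-Hilbert space $B$ and sc$^\infty$ maps $\iota:Y\to N$, $\varrho:N\to Y$ with $\varrho\circ\iota=\id$.
\end{lemma}

\begin{proof}
Put $\psi_i=2^{i+3}\chi_i$, so that at each point some $\psi_i$ is at least $4$. Let $B=\widehat{\R\oplus A}$ and $\iota=(\psi_i,\psi_i\phi_i)_i$. Choose a smooth $\beta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

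Fix $x\in Y$ and let $I$ be the finite set of indices with $\psi_i(x)>0$. If $(t_i,b_i)_i\in B$ is close to $\iota(x)$, then $t_i>0$ for $i\in I$ and $t_i<1$ for $i\notin I$. Start with $y=\phi_j^{-1}(b_j/t_j)$ for an index $j$ with $t_j>2$. Then run through the indices $i>j$ in $I$ in increasing order, each time replacing $y$ by
$$\phi_i^{-1}\bigl((1-\beta(t_i))\,\phi_i(y)+\beta(t_i)\,b_i/t_i\bigr).$$
At $\iota(x)$ every step yields $x$, so this defines an sc$^\infty$ map near $\iota(x)$. A step with $t_i\le1$ does nothing, and a step with $t_i\ge2$ erases the earlier ones. So the result depends on neither $I$ nor $j$, and the local maps fit together to give $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (iii)]
Apply the two lemmas to the sc-manifold $Y=X\times A$ from Corollary~\ref{cor:manifold}. Near each point $(y,0,0)\in Y\times A'\times B$ define
$$\Theta(y,a',b)=\bigl(n,\;\Phi_{\varrho(n)}(y,a')\bigr)\in B\times A^\sharp,\qquad n=\iota(y)+b .$$
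This is a local sc-diffeomorphism. Its inverse sends $(n,a)$ to $(y,a')=\Phi_{\varrho(n)}^{-1}(a)$ and $b=n-\iota(y)$. On $Y\times\{0\}\times\{0\}$ it restricts to the topological embedding $y\mapsto(\iota(y),0)$.

A section of a sheaf over a subset of a metrizable space extends to a neighbourhood \cite[II.3.3.1]{god}. So the germs of $\Theta$ are represented by one sc$^\infty$ map near $Y\times\{0\}\times\{0\}$, and the inverse germs by one sc$^\infty$ map near $\iota(Y)\times\{0\}$. Their compositions are the identity near these sets. Hence $\Theta$ is an sc-diffeomorphism from a neighbourhood of the zero section in $Y\times(A'\oplus B)$ to an open subset of $B\oplus A^\sharp$.

By Lemma~\ref{lem:partition} this neighbourhood contains a tube $\{(y,w)\mid\|w\|_0<\eps(y)\}$ with $\eps>0$ of class sc$^\infty$. The map
$$(y,w)\mapsto\bigl(y,\;\eps(y)(1+\|w\|_0^2)^{-1/2}w\bigr)$$
is an sc-diffeomorphism from $Y\times(A'\oplus B)$ onto the tube. We have thus found sc-Hilbert spaces $P,Q$ such that $X\times P$ is sc-diffeomorphic to an open subset of $Q$. The space $H=\widehat{P\oplus Q}$ satisfies $P\oplus H\cong H\cong Q\oplus H$ by Theorem~\ref{thm:swindle}. This proves (i).

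Both (i) and Theorem~\ref{thm:bundle} persist when a direct summand is added to the stabilizing space. So they hold for a common $H$, which gives (iii).
\end{proof}

\subsection{From classical to scale diffeomorphisms}

A diffeomorphism between open subsets of $H_0$ need not preserve any higher level, so it cannot be used as a map in scale calculus. We use it only to define an open set, and then apply the following parametrized version of the standard radial stretching of a convex domain.

\begin{lemma}\label{lem:convex}
Let $U\subset H$ and $\cT\subset U\times H$ be open, and suppose that the slice $\{v\mid(u,v)\in\cT\}$ is nonempty and convex for each $u\in U$. Then $\cT$ is sc-diffeomorphic to $U\times H$.
\end{lemma}

\begin{proof}
Locally $\cT\to U$ has constant sections with values in $H_\infty$. A partition of unity combines them to an sc$^\infty$ section. After subtracting it we may assume $U\times\{0\}\subset\cT$. Choose a classically smooth function $\varphi\ge1$ on $\cT\subset H_0\times H_0$ that is at least the reciprocal of the distance to the complement of $\cT$. Put
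$$\Lambda(u,v)=\bigl(u,\lambda(u,v)v\bigr),\qquad\lambda(u,v)=\int_0^1\varphi(u,tv)\,dt .$$
Along a ray we have $t\lambda(u,tv)=\int_0^t\varphi(u,\tau v)\,d\tau$. This has positive derivative, and it diverges as the ray leaves $\cT$ or goes to infinity. So $\Lambda:\cT\to U\times H$ is bijective.

The fiber derivative $w\mapsto\lambda w+(\partial_v\lambda\cdot w)v$ is invertible, since $\lambda>0$ and $\lambda+\partial_v\lambda\cdot v=\varphi>0$. So $\Lambda$ is a classical diffeomorphism on level $0$. Now $\Lambda$ and $\Lambda^{-1}$ both multiply the fiber coordinate by a classically smooth real function on level $0$. Hence both are sc$^\infty$.
\end{proof}

\begin{lemma}\label{lem:biconvex}
Let $h:U\to V$ be a classical $C^\infty$ diffeomorphism between open subsets of a separable Hilbert space. Then the graph of $h$ has an open neighbourhood $\cT\subset U\times V$ whose slices over all points of $U$ and over all points of $V$ are convex.
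\end{lemma}

\begin{proof}
Put $M(u)=1+\|\D h(u)^{-1}\|+\|\D^2h(u)\|$ and
$$\cO=\{(u,v)\in U\times V\mid\|v-h(u)\|<\tfrac12M(u)^{-3}\}.$$
Call a ball $B\subset V$ good if $\operatorname{conv}(h^{-1}(B))\times B\subset\cO$. All sufficiently small balls around a given point are good, and so are all balls inside a good one. Hence the supremum $\delta(u)$ of the radii $\le1$ of good balls around $h(u)$ is positive and continuous.

We need a smooth function $\eps:U\to(0,\infty)$ with $\eps\le\delta^2/9$ and $\|\D^2\eps\|\le M^{-2}$. Take a partition of unity $\chi_i=b_i\prod_{j<i}(1-b_j)$ in which the $b_i$ are radial bump functions, supported in balls on which $\delta$ and $1/M$ have positive lower bounds. Each $\chi_i$ has bounded second derivative. So $\eps=\sum c_i\chi_i$ works for sufficiently small $c_i>0$. Now let
$$\cT=\{(u,v)\mid\psi_v(u)<0\},\qquad\psi_v(u)=\|v-h(u)\|^2-\eps(u).$$
The slices over $U$ are balls in $V$. For the other slices suppose that $(u_1,v),(u_2,v)\in\cT$ with $\eps(u_1)\ge\eps(u_2)$. Then $v$ and $h(u_2)$ lie in the good ball of radius $2\sqrt{\eps(u_1)}$ around $h(u_1)$. Thus $[u_1,u_2]\times\{v\}\subset\cO$. On $\cO$ we have
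$$\D^2\psi_v(u)(w,w)\ge\bigl(2M^{-2}-2M\|v-h(u)\|-M^{-2}\bigr)\|w\|^2\ge0 .$$
So $\psi_v$ is convex on $[u_1,u_2]$, and hence negative there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
One direction holds because $H$ is contractible. For the other, let $X$ and $X'$ be homotopy equivalent. By (i) there is an infinite dimensional $H$ with $X\times H\cong U$ and $X'\times H\cong V$ for open subsets $U,V\subset H$. The classical theorem \cite{bk,moulis,ee} states that homotopy equivalent separable metrizable smooth manifolds modeled on the infinite dimensional Hilbert space are $C^\infty$ diffeomorphic. So there is a diffeomorphism $h:U\to V$ on level $0$. Take $\cT$ from Lemma~\ref{lem:biconvex} and apply Lemma~\ref{lem:convex} to both of its projections. This gives sc-diffeomorphisms
\[X\times H\times H\;\cong\;U\times H\;\cong\;\cT\;\cong\;V\times H\;\cong\;X'\times H\times H .\qedhere\]
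\end{proof}

\section{Manifold charts in Hamiltonian Floer theory}\label{s:Ham}

A Floer trajectory, however often it breaks or bubbles, keeps two ends that take no part in the gluing. We will see that the functions on one such end supply the extra factor in Theorem~\ref{thm:swindle}.

\subsection{A sequence model for cylindrical ends}

Let $\Sigma$ be a possibly disconnected $d$-manifold that is compact apart from finitely many ends $[0,\infty)\times Z$ with $Z$ closed. Fix a vector bundle over $\Sigma$, with metrics and connection translation invariant on the ends. Fix $\ell\in\N_0$ and weights $0\le\delta_0<\delta_1<\ldots$\,. Let $\mathbb H$ be the sc-Hilbert space whose level $m$ is $H^{m+\ell,\delta_m}$, the space of sections of class $H^{m+\ell}$ with weight $e^{\delta_ms}$ on the ends. We compare it with the sc-Hilbert space $\bS$ of real double sequences with norms
$$\|x\|_m^2=\sum_{j\ge0}\sum_{l\ge1}e^{2\delta_mj}\,l^{2m/d}\,x_{jl}^2 .$$
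In Definition~\ref{def:seq} we now take $q=2^{1/d}$.

\begin{lemma}\label{lem:model}
The space $\bS$ has the following properties.
\begin{enumerate}
\item[(i)] $\widehat\bS\cong\bS$.
\item[(ii)] $\R^N\oplus\mathbb H\prec\bS$ for every $N$.
\item[(iii)] For every end and every $T>0$ there is an sc-operator $\bS\to\mathbb H$ with an sc left inverse, whose image consists of sections supported in the part $[T,\infty)\times Z$ of this end.
\end{enumerate}
\end{lemma}

\begin{proof}
The bijection $\N_0\times\N\to\N$, $(n,l)\mapsto2^n(2l-1)$ matches the weights of $\widehat\bS$ and $\bS$ up to a bounded factor on each level. This proves (i). It also gives $\R^N\oplus\bS^{N'}\prec\bS$ for all $N,N'$.

Order the real Fourier basis of the torus $\mathbb T^d$ by frequency and normalize it in $H^\ell$. Then its $l$-th element has $H^{m+\ell}$-norm comparable to $l^{m/d}$. So we may view $\bS_m$ as the space of sequences of functions $u_j$ on $\mathbb T^d$ with $\sum_je^{2\delta_mj}\|u_j\|^2_{H^{m+\ell}}<\infty$.

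For (ii) write $1=\sum\psi_\alpha^2$ on $\Sigma$, with each $\psi_\alpha$ supported in a coordinate ball over which the bundle is trivialized. Arrange that, with finitely many exceptions, these data are the translates by $j\in\N_0$ of finitely many of them along the ends. Identify each ball with a ball in $\mathbb T^d$, compatibly with the translations. Then $u\mapsto(\psi_\alpha u)_\alpha$ is an sc-operator $\mathbb H\to\bS^{N'}$ for some $N'$, with left inverse $(u_\alpha)_\alpha\mapsto\sum\psi_\alpha u_\alpha$.

For (iii) write $1=\sum\psi_a^2$ as a finite sum on $\mathbb T^d$, with supports in balls. Identify these with disjoint balls in $(0,1)\times Z$, and choose a unit section of the bundle over each. Send $(u_j)_j$ to the section that equals $\psi_au_j$ times the unit section on the $a$-th ball translated by $T+j$, and vanishes elsewhere. A left inverse takes the component along the unit section on each of these balls, multiplies it by $\psi_a$, and sums over $a$.
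\end{proof}

\subsection{Pregluing without loss of information}

Let $E$ be an sc-complemented subspace of $\R^N\oplus\mathbb H$. The first summand allows for asymptotic constants, and the subspace for slicing conditions. We say that a splicing $\pi$ on $E$ has a {\bf free end} if, for some end and some $T$, all sections in $\mathbb H$ with support in $[T,\infty)\times Z$ belong to $E$ and are fixed by every $\pi_v$.

\begin{theorem}\label{thm:free}
Let $K\subset V\times E$ be the core of a splicing with a free end. Then there are linear isomorphisms $T_v:\bS\to\im\pi_v$ such that
$$V\times\bS\to K,\qquad(v,x)\mapsto(v,T_vx)$$
is an sc-diffeomorphism. If $V$ is finite dimensional, then $K$ is sc-diffeomorphic to an open subset of $[0,\infty)^c\times\bS$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:model} verifies the assumptions of Corollary~\ref{cor:absorb} with $S=\bS$. The last statement uses $\R^k\oplus\bS\cong\bS$, which follows from Theorem~\ref{thm:swindle}.
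\end{proof}

The following splicings have a free end.
\begin{itemize}
\item Near a once broken Floer trajectory $(\gamma_1,\gamma_2)$, the space $E$ consists of pairs of sections over $\R\times S^1$. As in \cite[\S5.2]{W}, pregluing and anti-pregluing with $R=e^{1/r}$ are
\begin{align*}
\oplus_R(\xi_1,\xi_2)&=\beta\,\tau_R\xi_1+(1-\beta)\,\tau_{-R}\xi_2,\\
\ominus_R(\xi_1,\xi_2)&=(\beta-1)\,\tau_R\xi_1+\beta\,\tau_{-R}\xi_2 .
\end{align*}
Here $\tau_R\xi=\xi(R+\cdot,\cdot)$, and the cutoff $\beta$ equals $1$ for $s\le-1$ and $0$ for $s\ge1$. The splicing $\pi_r$ projects to $\ker\ominus_R$ along $\ker\oplus_R$, and $\pi_0=\id$. If $\xi_1$ is supported in $(-\infty,-1]\times S^1$, then $\ominus_R(\xi_1,0)=0$. So the negative end of the first cylinder is free.
\item For several breakings and nodes one combines this splicing with the nodal splicing of \cite{hwzretract,hwzgw}, using the same weight sequence on all necks and ends. The negative end of the first cylinder is again free.
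\item Broken Morse trajectories are the case $d=1$.
\end{itemlist@placeholder}
\end{itemize}
Consequently, any M-polyfold whose charts are of these types is an sc-manifold with corners.

\begin{remark}
The first core is not a submanifold of $[0,\eps)\times E$, since its codimension jumps from $0$ to $\infty$. Theorem~\ref{thm:free} shows that this jump belongs to the embedding and not to the space. In the second example, translating the complex gluing parameters in $V\times\bS$ is a local sc-diffeomorphism that smooths the nodes. So the scale smooth structure does not detect sphere bubbling.
\end{remark}

\subsection{The unfilled Floer section is sc-Fredholm}

We recall the criterion \cite[Def.~4.3]{W}. Let $\Phi$ be an sc$^\infty$ map from a neighbourhood of $(0,0)$ in $[0,\eps)\times E$ to $F$, and put $L_r=\D_E\Phi(r,0)$. Then $\Phi$ is {\bf sc-Fredholm at $0$ with respect to the splitting} of its domain if the following holds for all $m$.
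\begin{enumerate}
\item[(F1)] If $(r,e)$ is small on level $m$ and $\Phi(r,e)\in F_{m+1}$, then $e\in E_{m+1}$.
\item[(F2)] For small $r$ the maps $\Phi(r,\cdot)$ are $C^1$ from a fixed ball in $E_m$ to $F_m$. Moreover, $\D_E\Phi(r,e)-\D_E\Phi(r,e')\to0$ in operator norm as $(r,e,e')\to0$ on level $m$.
\item[(F3)] If $r_\nu\to0$, the $e_\nu$ are bounded in $E_m$, and $\|L_{r_\nu}e_\nu\|_m\to0$, then $\|L_0e_\nu\|_m\to0$ for a subsequence.
\item[(F4)] $L_0$ is sc-Fredholm. For small $r$ the operator $L_r:E_0\to F_0$ is Fredholm of the same index, and $L_re\in F_1$ implies $e\in E_1$.
\end{enumerate}
By \cite[Thm.~4.5]{W}, these conditions imply the Fredholm property of \cite{hwzbook} once level $0$ is discarded.

Now consider the setting of \cite[\S5]{W}. Here $E$ and $F$ consist of pairs of maps $\R\times S^1\to\C^n$ of class $H^{m+2,\delta_m}$ and $H^{m+1,\delta_m}$ respectively, with weights in the spectral gap of the limit orbit. They carry splicings $\pi$ and $\pi'$ as in the first example above. Floer's operator $\bar\partial_{J,X}$ defines the section $\phi(r,\cdot):\im\pi_r\to\im\pi'_r$ by
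$$\oplus_R\,\phi(r,\xi)=\bar\partial_{J,X}\bigl(\oplus_R(\gamma_1+\xi_1,\gamma_2+\xi_2)\bigr),\qquad\phi(0,\xi)=\bigl(\bar\partial_{J,X}(\gamma_i+\xi_i)\bigr)_{i=1,2}.$$
Let $T_r$ and $T'_r$ be the isomorphisms from Theorem~\ref{thm:free} for $\pi$ and $\pi'$. Since $T'_r$ depends only on $r$, it trivializes the target as a strong bundle.

\begin{theorem}\label{thm:floer}
In these coordinates the Floer section is the sc$^\infty$ map
$$f(r,x)=(T'_r)^{-1}\phi(r,T_rx)$$
from an open subset of $[0,\eps)\times\bS$ to $\bS$. It is sc-Fredholm at $0$ with respect to the splitting of its domain.
\end{theorem}

\begin{proof}
We quote the necessary estimates in the form in which they are proven in \cite{W}. By \cite[Thm.~5.4]{W}, $\phi$ is the restriction of an sc$^\infty$ map $\Phi$ that satisfies (F1)--(F4). Its linearization $L_r$ maps $\im\pi_r$ to $\im\pi'_r$. It maps $\ker\pi_r$ isomorphically to $\ker\pi'_r$, because there it is conjugate to the linearized Floer operator at the constant trajectory \cite[\S5.4, Lemma~5.12]{W}.

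The families $T_r$, $T'_r$, $T_r^{-1}\pi_r$ and $(T'_r)^{-1}\pi'_r$ are sc$^0$, so on each level their operator norms are bounded for small $r$. Hence (F1) and (F2) pass from $\Phi$ to $f$. The partial differential of $f$ at $(r,0)$ is $L'_r=(T'_r)^{-1}L_rT_r$. Up to sc-isomorphisms, $L_r$ is the direct sum of $L'_r$ and an isomorphism. So (F4) passes to $f$ as well.

For (F3) let $r_\nu\to0$, let $x_\nu$ be bounded in $\bS_m$, and suppose that $\|L'_{r_\nu}x_\nu\|_m\to0$. Then $\xi_\nu=T_{r_\nu}x_\nu$ is bounded in $E_m$ and $\|L_{r_\nu}\xi_\nu\|_m\to0$. By (F3) for $\Phi$, a subsequence satisfies $\|L_0\xi_\nu\|_m\to0$. Since $L_0:E_m\to F_m$ is Fredholm \cite[Lemma~3.5]{W}, a further subsequence converges in $E_m$ to some $\xi\in\ker L_0$. Continuity of $(r,\xi)\mapsto T_r^{-1}\pi_r\xi$ now gives $x_\nu\to T_0^{-1}\xi$ in $\bS_m$. Therefore $L'_0x_\nu\to(T'_0)^{-1}L_0\xi=0$.
\end{proof}

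\subsection{Closed curves}

In the Gromov--Witten polyfolds of \cite{hwzgw} all cylindrical ends come from nodes, so none of them is free. There the conclusion of Theorem~\ref{thm:free} fails.

\begin{proposition}\label{prop:gw}
Let $K\subset V\times E$ be the core in a chart of \cite{hwzgw} centered at a closed curve with at least one node. Then no neighbourhood of the center $(0,0)$ in $K$ is sc-diffeomorphic to an open subset of an sc-Banach space.
\end{proposition}

\begin{proof}
Otherwise the tangent spaces $\mathrm T_vV\oplus\im\pi_v$ at the smooth points $(v,0)$ would be sc-isomorphic for all small $v$. If all gluing parameters in $v$ are nonzero, then pregluing identifies $\im\pi_v$ with a subspace of the scale $(H^{m+3})_m$ on a closed surface. Since $V$ is finite dimensional, the tangent space then satisfies the interpolation inequalities
$$\|u\|_m^2\le C_m\|u\|_{m-1}\|u\|_{m+1}\qquad\text{for all }m\ge1 .$$
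These are invariant under sc-isomorphisms, so they would hold in $\im\pi_0=E$. The translates by $j$ of a fixed bump section along an end have norms comparable to $e^{\delta_mj}$. Letting $j\to\infty$ gives $\delta_{m+1}-\delta_m\ge\delta_m-\delta_{m-1}$ for all $m\ge1$. This is impossible, since the weights in \cite{hwzgw} increase strictly and are bounded by $2\pi$.
\end{proof}

\end{document}
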